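\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathrm{E}}
\newcommand{\xor}{\oplus}
\newcommand{\der}[1]{\widetilde{#1}}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of Local Uniformity for Tornado Tabulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tornado tabulation is a fast hash function due to Bercea, Beretta, Klausen, Houen, and Thorup [FOCS'23]. It extends each key by $d$ derived characters from an alphabet $\Sigma$. Their main theorem concerns keys selected through their hash values, with a bound $\mu\le|\Sigma|/2$ on the expected number selected. It says that the extended keys are linearly independent, except with probability $7\mu^3(3/|\Sigma|)^{d+1}+2^{-|\Sigma|/2}$.

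We give a short, self-contained proof, which also improves the bound to $\mu^3(3/|\Sigma|)^{d+1}$. The new ingredient is a potential of a set of keys that is halved, in expectation, by each random bit of a derived character. It handles linear dependencies of all sizes at once and replaces most of the original analysis.
\end{abstract}

\section{Introduction}

Many algorithms are analyzed with fully random hash functions, although their behavior depends only on the few keys that hash to some small region. For such algorithms it is enough that the hash function is fully random inside that region. Dahlgaard, Knudsen, Rotenberg, and Thorup~\cite{DKRT15} established this property, now called \emph{local uniformity}, for mixed tabulation. Bercea, Beretta, Klausen, Houen, and Thorup~\cite{BBKHT23} then introduced tornado tabulation, for which they obtained explicit error bounds that are useful for realistic table sizes. Aamand et al.~\cite{ABHKT24} build on these bounds in their work on sampling and estimation.

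The hash function takes a few lines of code, but its analysis is long. In this paper we prove the main theorem of~\cite{BBKHT23}, with a stronger bound, using one induction and one binomial series.

\subsection{Tornado tabulation hashing}

Let $\Sigma=\{0,1\}^b$ and $\sigma=|\Sigma|=2^b$, where $b\ge1$. Keys are strings in $\Sigma^c$, and hash values lie in $\cR=\{0,1\}^r$. A \emph{simple tabulation} function~\cite{Zob70} on $\Sigma^k$ has the form
\[
g(y)=T[1,y_1]\xor\cdots\xor T[k,y_k],
\]
where the table entries $T[j,a]$ are independent, uniformly random bit strings of a common length.

Fix $d\ge0$. Take independent simple tabulation functions $\der h_i:\Sigma^{c+i-1}\to\Sigma$ for $0\le i\le d$, and $\widehat h:\Sigma^{c+d}\to\cR$. The \emph{derived key} $\der x=\der h(x)\in\Sigma^{c+d}$ of a key $x$ is given by
\begin{align*}
\der x_j&=x_j &&\text{for } j<c,\\
\der x_c&=x_c\xor\der h_0(x_1\cdots x_{c-1}),\\
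\der x_{c+i}&=\der h_i(\der x_1\cdots\der x_{c+i-1}) &&\text{for } 1\le i\le d.
\end{align*}
The second line is the \emph{twist} of~\cite{PT13}. It is invertible, so the derived keys of distinct keys already differ in their first $c$ characters. The \emph{tornado tabulation} function is $h=\widehat h\circ\der h$.

\subsection{Theoretical Results}

\paragraph{Linear independence.}
A \emph{zero-set} is a non-empty set of strings such that, in each position, each character occurs an even number of times. A set of strings is \emph{linearly dependent} if it contains a zero-set, and \emph{linearly independent} otherwise.

\paragraph{Query and selected keys.}
We use the model of~\cite{BBKHT23}. Fix a set $Q\subseteq\Sigma^c$ of \emph{query keys} and a \emph{selector} $f:\Sigma^c\times\cR\times\cR^Q\to\{0,1\}$ with $f(q,\cdot,\cdot)=1$ for all $q\in Q$. The set of \emph{selected keys} is
\[
X=\{x\in\Sigma^c: f(x,h(x),h|_Q)=1\}.
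\]
With $\rho$ uniform in $\cR$, put
\[
p_x=\max_{\varphi\in\cR^Q}\Pr_\rho[f(x,\rho,\varphi)=1]
\qquad\text{and}\qquad
\mu=\sum_{x\in\Sigma^c}p_x .
\]

\begin{theorem}\label{thm:main}
If $\mu\le\sigma/2$, then $\der h(X)$ is linearly dependent with probability at most
\[
\mu^3(3/\sigma)^{d+1}.
\]
\end{theorem}

This implies~\cite[Theorem 4]{BBKHT23}, which gives the bound $7\mu^3(3/\sigma)^{d+1}+2^{-\sigma/2}$ for $\sigma\ge256$.

\paragraph{Local uniformity.}
Split the output bits into \emph{selection bits} and \emph{free bits}, writing $\widehat h=(\widehat h^{(s)},\widehat h^{(t)})$ and $h=(h^{(s)},h^{(t)})$. Call $f$ an \emph{$s$-selector} if it reads only the selection bits of the hash values it is given.

\begin{corollary}\label{cor:local}
Let $f$ be an $s$-selector with $\mu\le\sigma/2$. With probability at least $1-\mu^3(3/\sigma)^{d+1}$, the outcome of $(\der h,\widehat h^{(s)})$ is such that, conditioned on it, $h^{(t)}$ is fully random on $X$.
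\end{corollary}

This strengthens~\cite[Theorem 5]{BBKHT23} in the same way. The result for a fixed set $X$~\cite[Theorem 1]{BBKHT23} is the special case with no query keys, no selection bits, and $\mu=|X|$.

\subsection{Techniques and relation to previous work}

The only earlier proof we know is that of~\cite{BBKHT23}. It takes a union bound over \emph{obstructions}, which describe how a dependency passes through every derived character. The last two characters contribute a pair of matchings. Each earlier character contributes a greedy matching, a submatching, and a zero-set nested inside the previous one. A first count of these objects gives $17$ in place of $3$. A case analysis lowers this to $3$, and a further estimate extends it to sets of size $0.63\sigma$. Larger sets need a separate argument, which is the source of the term $2^{-\sigma/2}$. Finally, the proof is revisited to include the twist.

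We keep the treatment of the last two characters. The matching lemma, the traversal of alternating cycles, and the recovery of one key as the xor of others all come from~\cite{BBKHT23}, and are proved again here. Everything else is replaced by one new inequality (Theorem~\ref{thm:survival}): for \emph{every} non-empty set $Y$ of keys,
\[
\Pr\big[\der h(Y)\text{ is a zero-set}\big]\le\frac{|Y|-1}{3}\,(3/\sigma)^{d+1}.
\]
The difficulty is that a single derived character need not contribute a factor $3/\sigma$. For example, the cube $\{0,1\}^n$ with $4\le 2^n\ll\sigma$ remains a zero-set with probability about $2^n/\sigma$ when one character is appended. We assign the potential $2^n-1$ to this cube, and $3$ to a zero-set of four keys. It is the expected potential, counted as $0$ once the set is no longer a zero-set, that drops by a factor $3/\sigma$ per character.

The potential draws on familiar ideas. For the cube, it is the number of non-zero vectors in $\mathbb F_2^n$, each of which lies in the kernel of a random linear form with probability $1/2$. Lemma~\ref{lem:order}(iii) is the usual argument for the minimum distance of Reed--Muller codes. Lemma~\ref{lem:halving} is a relative of the fact that restriction to a random hyperplane rarely lowers the degree of a polynomial, a theme in Reed--Muller testing~\cite{BKSSZ10,HSS13}. No result from these works is needed.

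\subsection{Paper Organization}

Section~\ref{sec:prelim} collects basic facts. Section~\ref{sec:survival} introduces the potential and proves the inequality above. Section~\ref{sec:obstructions} reduces a dependency among the selected keys to an obstruction, and Section~\ref{sec:union} sums over the obstructions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Position characters.}
As in~\cite{PT12}, we identify a string $y$ with its set of \emph{position characters} $(j,y_j)$, and with the indicator vector of this set over $\mathbb F_2$. Linear independence as defined above is then ordinary linear independence. A simple tabulation function extends linearly to all vectors, and its output bits are independent, uniformly random linear forms. Linearly independent vectors can be given any prescribed values by a linear form, always in the same number of ways. This proves the following standard fact~\cite{TZ12}.

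\begin{lemma}\label{lem:linear}
A simple tabulation function maps linearly independent vectors to independent, uniformly random values.
\end{lemma}

\paragraph{Levels and matchings.}
For $0\le i\le d$, \emph{level $i$} is position $c+i$ of the derived keys. A set $Y\subseteq\Sigma^c$ is \emph{$i$-zero} if the prefixes $\der x_1\cdots\der x_{c+i}$, $x\in Y$, form a zero-set. This depends only on $\der h_0,\dots,\der h_i$. A \emph{matching} is a set of disjoint pairs of keys. It is an \emph{$i$-matching} if the two keys of every pair agree on level $i$. An $i$-matching $M$ is \emph{independent} if $\bigcup L$ is not $i$-zero for any non-empty $L\subseteq M$.

\begin{observation}\label{obs:zero}
Let $Y$ be $i$-zero. For $0\le j\le i$, the set $Y$ is $j$-zero and has a perfect $j$-matching. Moreover, $\bigoplus_{x\in Y}x=0$ as a bit string, and $|Y|\ge4$.
\end{observation}

\begin{proof}
The first claim is immediate, and so is the vanishing of the xor in the first $c-1$ positions. In position $c$ we have $\bigoplus x_c=\bigoplus\der x_c\xor\bigoplus\der h_0(x_1\cdots x_{c-1})=0$, because each twisted character and each table entry occurs an even number of times. Finally, $|Y|$ is even, and two distinct keys do not xor to $0$.
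\end{proof}

\begin{lemma}\label{lem:matching}
Fix a matching $M$ and condition on $\der h_0,\dots,\der h_{i-1}$. Then $M$ is an independent $i$-matching with probability at most $\sigma^{-|M|}$. In particular, two distinct keys agree on level $i$ with probability at most $1/\sigma$.
\end{lemma}

\begin{proof}
For $e=\{x,y\}\in M$, let $u_e$ be the sum of the vectors of the first $c+i-1$ characters of $\der x$ and of $\der y$. The conditioning fixes $u_e$. The two keys agree on level $i$ exactly when $\der h_i(u_e)$ has a prescribed value, namely $x_c\xor y_c$ if $i=0$, and $0$ otherwise. If the $u_e$ are linearly independent, Lemma~\ref{lem:linear} gives the bound. Otherwise $\sum_{e\in L}u_e=0$ for some non-empty $L\subseteq M$. Whenever $M$ is an $i$-matching, $\bigcup L$ is then $i$-zero, so the probability is $0$.

For the last claim, an $i$-matching with one pair is independent, since $i$-zero sets have at least four keys.
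\end{proof}

\section{Survival of a fixed zero-set}\label{sec:survival}

\subsection{The potential}

Let $K\subseteq\Sigma^k$. A \emph{pattern} is a set of position characters, possibly empty. It is \emph{odd for $K$} if an odd number of strings in $K$ contain it. The \emph{order} $\ord(K)$ is the smallest size of an odd pattern, with $\ord(\emptyset)=\infty$. The \emph{potential} of $K$ is
\[
\Phi(K)=2^{\ord(K)}-1 .
\]

\begin{lemma}\label{lem:order}
Let $K\subseteq\Sigma^k$ be non-empty, and let $K_\alpha$ be the set of strings in $K$ that contain the position character $\alpha$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\Phi(K)\le2\Phi(K_\alpha)+1$.
\item If $K$ is a zero-set, then $3\le\Phi(K)\le3\Phi(K_\alpha)$.
\item $\Phi(K)\le|K|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adding $\alpha$ to an odd pattern for $K_\alpha$ gives an odd pattern for $K$.

(ii) A zero-set has no odd pattern of size $0$ or $1$, so $\Phi(K)\ge3$. By (i), $\Phi(K_\alpha)\ge1$, and hence $2\Phi(K_\alpha)+1\le3\Phi(K_\alpha)$.

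(iii) A single string has order $0$. If $|K|\ge2$, some $\alpha$ has $1\le|K_\alpha|\le|K|/2$. Apply (i) and induction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:halving}
Let $K\subseteq\Sigma^k$ be non-empty and let $g:\Sigma^k\to\{0,1\}$ be a simple tabulation function. Put $K^0=K\cap g^{-1}(0)$ and $K^1=K\cap g^{-1}(1)$. Then
\[
\E\big[\min\{\Phi(K^0),\Phi(K^1)\}\big]\le\Phi(K)/2 .
\]
\end{lemma}

\begin{proof}
Let $P$ be an odd pattern for $K$ of size $n=\ord(K)$. It is odd for $K^0$ or for $K^1$, so one of these sets always has order at most $n$. This settles $n=0$, so let $n\ge1$. For $\alpha\in P$, define
\[
\pi_\alpha=\bigoplus_{y\in K,\ y\supseteq P\setminus\{\alpha\}}g(y).
\]
If $\pi_\alpha=1$, then $P\setminus\{\alpha\}$ is odd for $K^1$, and so $\ord(K^1)\le n-1$.

Expand $\pi_\alpha$ as a xor of table entries. For $\beta\in P$, the entry $T[\beta]$ occurs once for each string of $K$ that contains $(P\setminus\{\alpha\})\cup\{\beta\}$. If $\beta=\alpha$, this pattern is $P$, so the count is odd. If $\beta\ne\alpha$, the pattern has size $n-1$, so the count is even. Thus $\pi_\alpha$ is the xor of $T[\alpha]$ and some entries indexed outside $P$. The $n$ bits $\pi_\alpha$ are therefore independent and uniform, and they all vanish with probability $2^{-n}$. The expectation is at most
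\[
2^{-n}(2^n-1)+(1-2^{-n})(2^{n-1}-1)=(2^n-1)/2 .\qedhere
\]
\end{proof}

\subsection{From bits to levels}

\begin{theorem}\label{thm:survival}
For every non-empty $Y\subseteq\Sigma^c$ and $0\le i\le d$,
\[
\Pr[Y\text{ is $i$-zero}]\le\frac{|Y|-1}{3}\,(3/\sigma)^{i+1}.
\]
\end{theorem}

\begin{proof}
For $K\subseteq Y$, let $\Phi_i(K)$ be the potential of the set of prefixes $\der x_1\cdots\der x_{c+i}$, $x\in K$. Distinct keys have distinct prefixes, so an odd pattern stays odd when a level is added. Hence $\Phi_i(K)\le\Phi_{i-1}(K)$ for $i\ge1$.

Let $S_i=\Phi_i(Y)$ if $Y$ is $i$-zero, and $S_i=0$ otherwise. By Lemma~\ref{lem:order}(ii), $S_i\ge3$ whenever $Y$ is $i$-zero. So it suffices to prove by induction that
\[
\E[S_i]\le(|Y|-1)(3/\sigma)^{i+1}.
\]
A \emph{class on level $i$} is a set $\{x\in Y:\der x_{c+i}=a\}$ with $a\in\Sigma$. Again by Lemma~\ref{lem:order}(ii),
\begin{equation}\label{eq:class}
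S_i\le3\,\Phi_i(K)\qquad\text{for every class $K$ on level $i$.}
\end{equation}

For $i=0$, fix a key of $Y$ and let $K$ be its class. By \eqref{eq:class}, Lemma~\ref{lem:order}(iii), and Lemma~\ref{lem:matching},
\[
\E[S_0]\le3\,\E[|K|-1]\le3(|Y|-1)/\sigma .
\]

For $i\ge1$, condition on $\der h_0,\dots,\der h_{i-1}$. If $Y$ is not $(i-1)$-zero, then $S_i=S_{i-1}=0$. Otherwise, start with the set $Y$ and reveal the $b$ output bits of $\der h_i$ one at a time. Each is a fresh one-bit simple tabulation function of the prefixes of length $c+i-1$. It splits the current set in two, and we keep a part with the smaller value of $\Phi_{i-1}$. We end with a class $K$ on level $i$, and $b$ applications of Lemma~\ref{lem:halving} give
\[
\E[\Phi_{i-1}(K)]\le\Phi_{i-1}(Y)/2^b=S_{i-1}/\sigma .
\]
By \eqref{eq:class}, $S_i\le3\Phi_{i-1}(K)$. In both cases the conditional expectation of $S_i$ is at most $(3/\sigma)S_{i-1}$, which completes the induction.
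\end{proof}

\section{Obstructions on the top two levels}\label{sec:obstructions}

There are too many sets $Y$ for a direct union bound with Theorem~\ref{thm:survival}. Following~\cite{BBKHT23}, we use the top two levels to pay for the choice of $Y$.

\subsection{Selected keys}

Call $V\subseteq\Sigma^c$ \emph{admissible} if $V\subseteq Q$ or $\der h(Q\cup V)$ is linearly independent. This depends only on $\der h$, and subsets of admissible sets are admissible. For every fixed $V$,
\begin{equation}\label{eq:select}
\Pr\big[V\text{ is admissible and }V\subseteq X\ \big|\ \der h\big]\le\prod_{x\in V}p_x .
\end{equation}
Indeed, query keys have $p_x=1$, which settles $V\subseteq Q$. If $\der h(Q\cup V)$ is linearly independent, then $h$ is fully random on $Q\cup V$ by Lemma~\ref{lem:linear}. Given also $h|_Q$, the keys $x\in V\setminus Q$ are then selected independently, each with probability at most $p_x$.

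\begin{lemma}\label{lem:circuit}
If $\der h(X)$ is linearly dependent, then there are an inclusion-minimal $d$-zero set $Z\subseteq X$ and a key $z\in Z$ such that $Z\setminus\{z\}$ is admissible.
\end{lemma}

\begin{proof}
If $Q$ contains a $d$-zero set, take a minimal one and any of its keys. Otherwise, add the keys of $X\setminus Q$ to $Q$ one at a time until a $d$-zero subset appears. Let $Z$ be a minimal such subset. It contains the last key added, which we take as $z$.
\end{proof}

\subsection{Constructing an obstruction}

For the rest of this section, let $d\ge1$. An \emph{obstruction of size $m\ge1$} is a tuple $(V,M,N,L)$, where
\begin{itemize}[itemsep=0pt]
\item $V$ is a set of $2m+1$ keys,
\item $M$ and $N$ are matchings on $V$ with $m$ pairs each, and
\item $L$ is a non-empty subset of $M$.
\end{itemize}
Let $u$ be the key of $V$ not covered by $M$. The obstruction determines the sets
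\[
Y'=\{u\}\cup\bigcup L
\qquad\text{and}\qquad
Y=Y'\cup\Big\{\bigoplus_{x\in Y'}x\Big\},
\]
where $|Y|\le2|L|+2$. None of this refers to the hash function. We say that $h$ \emph{confirms} the obstruction if
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $Y$ is $(d-2)$-zero (this condition is omitted when $d=1$),
\item $M$ is an independent $(d-1)$-matching,
\item $N$ is an independent $d$-matching, and
\item $V$ is admissible and $V\subseteq X$.
\end{enumerate}

\begin{lemma}\label{lem:construct}
If $\der h(X)$ is linearly dependent, then $h$ confirms some obstruction.
\end{lemma}

\begin{proof}
Take $Z$ and $z$ from Lemma~\ref{lem:circuit}, and choose a perfect $(d-1)$-matching $M^*$ and a perfect $d$-matching $N^*$ on $Z$. They partition $Z$ into alternating cycles, where a common pair counts as a cycle of length two. List the keys cycle by cycle, going around each cycle so that its first two keys form a pair of $M^*$. Any key of a cycle can be made its last, so we can arrange that the whole list $v_1,\dots,v_w$ ends with $v_w=z$. The pairs of $M^*$ are then $e_j=\{v_{2j-1},v_{2j}\}$.

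Let $m$ be largest such that the $(d-1)$-matching $M=\{e_1,\dots,e_m\}$ is independent. Since $Z$ is $(d-1)$-zero, $m<w/2$. By maximality, $e_{m+1}\cup\bigcup L$ is $(d-1)$-zero for some $L\subseteq M$. This set has at least four keys, so $L\neq\emptyset$ and $m\ge1$.

Let $V=\{v_1,\dots,v_{2m+1}\}$, and let $N$ consist of the pairs of $N^*$ inside $V$. The set $V$ consists of complete cycles followed by an initial segment of odd length of one more cycle. So $N$ covers all of $V$ except the first key of that segment, and $|N|=m$. Thus $(V,M,N,L)$ is an obstruction with $u=v_{2m+1}$.

By Observation~\ref{obs:zero}, $v_{2m+2}$ is the xor of the keys in $Y'$. Hence $Y=e_{m+1}\cup\bigcup L$, which is $(d-1)$-zero, and (a) follows. Condition (b) holds by the choice of $m$. Finally, $V\subseteq Z\setminus\{z\}$. This gives (d), and it gives (c) because $Z$ is minimal.
\end{proof}

\subsection{Confirming an obstruction}

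\begin{lemma}\label{lem:confirm}
A fixed obstruction $(V,M,N,L)$ of size $m$ is confirmed with probability at most
\[
\frac{2|L|+1}{3}\,(3/\sigma)^{d-1}\cdot\sigma^{-2m}\cdot\prod_{x\in V}p_x .
\]
\end{lemma}

\begin{proof}
Reveal $\der h_0,\dots,\der h_{d-2}$ first. They decide (a), which has probability at most $\frac{2|L|+1}{3}(3/\sigma)^{d-1}$ by Theorem~\ref{thm:survival}. (For $d=1$ this quantity is at least $1$.) Next, $\der h_{d-1}$ decides (b), and then $\der h_d$ decides (c). By Lemma~\ref{lem:matching}, each has conditional probability at most $\sigma^{-m}$. Finally, \eqref{eq:select} bounds the conditional probability of (d).
\end{proof}

\section{The union bound}\label{sec:union}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expanding $\mu^k=(\sum_xp_x)^k$ shows that
\begin{equation}\label{eq:sets}
\sum_{|V|=k}\ \prod_{x\in V}p_x\le\frac{\mu^k}{k!}.
\end{equation}
Let $d\ge1$. Given $V$ with $2m+1$ keys, each of $M$ and $N$ can be chosen in $(2m+1)!!=1\cdot3\cdots(2m+1)$ ways, and $\sum_{L\subseteq M}(2|L|+1)=(m+1)2^m$. Put
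\[
a_m=\frac{((2m+1)!!)^2}{(2m+1)!}=\frac{(2m+1)!!}{2^m\,m!}.
\]
By Lemmas~\ref{lem:construct} and~\ref{lem:confirm} and by \eqref{eq:sets}, the probability of linear dependence is at most
\[
\frac13\,(3/\sigma)^{d-1}\sum_{m\ge1}(m+1)2^ma_m\frac{\mu^{2m+1}}{\sigma^{2m}}
\ \le\ \frac4{27}\,\mu^3(3/\sigma)^{d+1}\sum_{m\ge1}(m+1)a_m2^{-m},
\]
where we used $(\mu/\sigma)^{2m-2}\le4^{1-m}$. The binomial series gives $\sum_{m\ge0}a_mt^m=(1-t)^{-3/2}$ for $|t|<1$. Multiplying by $t$ and differentiating,
\[
\sum_{m\ge0}(m+1)a_mt^m=(1+t/2)(1-t)^{-5/2}.
\]
At $t=1/2$ this equals $5\sqrt2$. The claim follows because $\frac4{27}(5\sqrt2-1)<1$.

It remains to treat $d=0$. If $\der h(X)$ is linearly dependent, take $Z$ and $z$ from Lemma~\ref{lem:circuit}. Since $Z$ has a perfect $0$-matching and at least four keys, $Z\setminus\{z\}$ contains an admissible set of three selected keys, two of which agree on level $0$. By Lemma~\ref{lem:matching}, \eqref{eq:select}, and \eqref{eq:sets}, such a set exists with probability at most $(\mu^3/6)(3/\sigma)$.
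\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
The pair $(\der h,\widehat h^{(s)})$ determines both $X$ and $\der h(X)$, and $\widehat h^{(t)}$ is a simple tabulation function independent of this pair. By Theorem~\ref{thm:main}, $\der h(X)$ is linearly independent with the stated probability. For each such outcome, Lemma~\ref{lem:linear} shows that $h^{(t)}=\widehat h^{(t)}\circ\der h$ is fully random on $X$.
\end{proof}

\end{document}
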